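\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\title[Completion and Torsion over Smooth Functions]
{On the Homology of Completion and Torsion over Rings of Smooth Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\cat}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\bsym}[1]{\boldsymbol{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
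\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ot}{\otimes}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cinf}{\mathrm{C}^{\infty}}
\newcommand{\Oinf}{O(|y|^{\infty})}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\LL}{\mathrm{L}\Lambda}
\newcommand{\DA}{\cat{D}(\cat{Mod} A)}

\begin{document}

\begin{abstract}
Let $A$ be the ring of smooth functions on a manifold of dimension $d$, or the
ring of Whitney functions on a closed subset of it. We prove that {\em every}
finitely generated ideal of $A$ is weakly proregular, with an exponent that
depends only on $d$. Hence the MGM equivalence and Greenlees-May duality hold for
all these ideals, with no analyticity or \L ojasiewicz condition. We also prove
that every finitely generated ideal of $A$ has the same radical as an ideal with
$d+1$ generators. It follows that derived torsion and derived completion have
cohomological dimension at most $d+1$. The bound $d+1$ is sharp in both
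statements.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\fa$ be a finitely generated ideal in a commutative ring $A$. The torsion
functor $\Gamma_{\fa}$ and the completion functor $\Lambda_{\fa}$ have derived
functors
\[ \RG_{\fa}, \, \LL_{\fa} : \DA \to \DA . \]
Their theory was developed by Greenlees-May \cite{GM},
Alonso-Jerem\'{\i}as-Lipman \cite{AJL}, Schenzel \cite{Sc} and
Porta-Shaul-Yekutieli \cite{PSY}. It says that the two functors are computed by
explicit bounded complexes, that they are adjoint, and that they identify torsion
complexes with complete complexes. All of this rests on one hypothesis, called
{\em weak proregularity}: for a generating sequence $\bsym{a}$ of $\fa$, the
negative cohomologies of the Koszul complexes $\opn{K}(A; \bsym{a}^j)$ must die in
the inverse system indexed by $j$.

The hypothesis always holds in a noetherian ring. How far the theory reaches
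beyond noetherian rings therefore depends on where else it can be verified. It is
known for certain ideals in tensor products of adic rings \cite{PSY}, in absolute
integral closures \cite{BIM} and in prisms \cite{Ye}. It is also known for all
finitely generated ideals in perfect rings of positive characteristic; see
\cite[Corollary A.10]{Ha}.

This paper is about rings of smooth functions. For ideals with real analytic
generators one can use Malgrange's flatness theorem \cite{Mal} to reduce, locally,
to the noetherian case. Taroyan \cite{Ta}, motivated by derived differential
geometry, compared derived and classical completions for such ideals and for
principal ideals. But a general smooth function can vanish to infinite order along
an arbitrary closed set, and the ideal theory of smooth functions usually restricts
this by a closedness or \L ojasiewicz condition \cite{Mal, To, ABN}. We show that
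the theory of completion and torsion needs no such restriction.

Here is the setting. We fix a smooth manifold $X$ of dimension $d \geq 1$
(Hausdorff and second countable, not necessarily compact), and a closed subset
$Z \subset X$. Functions take values in $\K = \R$ or $\K = \CC$. A smooth function
is {\em flat on $Z$} if it vanishes on $Z$ with all its derivatives. These
functions form an ideal $J_Z \subset \Cinf(X)$, and
\[ \mcal{E}(Z) := \Cinf(X) / J_Z \]
is the ring of {\em Whitney functions} on $Z$. The basic case is
$\mcal{E}(X) = \Cinf(X)$. Other choices of $Z$ give the smooth functions on a
manifold with corners, and the formal power series.

\begin{thm}[Weak Proregularity] \label{thm:A}
Let $\bsym{a}$ be any finite sequence in $A = \mcal{E}(Z)$. The transition
homomorphism
\[ \mrm{H}^k \bigl( \opn{K}(A; \bsym{a}^{(2d+2) i}) \bigr) \to
\mrm{H}^k \bigl( \opn{K}(A; \bsym{a}^{i}) \bigr) \]
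is zero for all $k < 0$ and $i \geq 1$. In particular, every finitely generated
ideal of $A$ is weakly proregular.
\end{thm}

This is proved as Theorem \ref{thm:wpr}. The exponent depends neither on the
functions nor on their number. For $k = -1$ and $i = 1$ the statement is
elementary: if $\sum_l g_l a_l^{2d+2} = 0$, then there is an antisymmetric matrix
$(w_{lm})$ over $A$ such that $g_l a_l^{2d+1} = \sum_m w_{lm} a_m$ for all $l$.

For a weakly proregular ideal, the cohomological dimensions of $\RG_{\fa}$ and
$\LL_{\fa}$ are bounded in \cite{PSY} by the number of generators. Our second
theorem lets us replace this number by one that depends only on the manifold.

\begin{thm}[Generation up to Radical] \label{thm:B}
Let $A$ be any quotient ring of $\Cinf(X)$, and let $a_1, \ldots, a_n \in A$. There
are $\R$-linear combinations $b_1, \ldots, b_{d+1}$ of $a_1, \ldots, a_n$ such that
\[ \sqrt{(a_1, \ldots, a_n)} = \sqrt{(b_1, \ldots, b_{d+1})} . \]
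\end{thm}

See Theorem \ref{thm:radical}. Kronecker's classical theorem gives $d+1$ generators
in a noetherian ring of Krull dimension $d$, and Heitmann \cite{He} removed the
noetherian hypothesis. Neither result applies here, since $\Cinf(X)$ has infinite
Krull dimension. The radical in the theorem is the ordinary algebraic one. It
retains much more than the zero set, which is cut out by the single function
$\sum |a_l|^2$.

Together the two theorems give the following result (Theorems \ref{thm:mgm} and
\ref{thm:sharp}).

\begin{thm}[MGM Equivalence on Manifolds] \label{thm:C}
Let $A = \mcal{E}(Z)$.
\begin{enumerate}
\item For every finitely generated ideal $\fa \subset A$, the functors $\RG_{\fa}$
and $\LL_{\fa}$ satisfy Greenlees-May duality, and they restrict to quasi-inverse
equivalences between the cohomologically $\fa$-adically complete complexes and the
cohomologically $\fa$-torsion complexes.

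\item The cohomological dimensions of $\RG_{\fa}$ and $\LL_{\fa}$ are at most
$d+1$.

\item If $Z$ is not discrete, then there is a finitely generated ideal $\fa$ for
which both dimensions equal $d+1$. No ideal with $d$ generators has the same
radical as $\fa$.
\end{enumerate}
\end{thm}

The value $d+1$ is special to the smooth category. For formal or convergent power
series in $d$ variables the sharp bound is $d$. For functions of class $\mrm{C}^r$
with $r < \infty$ it is $1$ (Remark \ref{rem:Cr}).

Let us indicate the method. Away from the zeros of $\bsym{a}$ the Koszul complex is
contracted by the functions $\bar{a}_l / |\bsym{a}|^2$. After multiplication by a
fixed power of $\bsym{a}$ these functions have, in general, only finitely many
continuous derivatives. So this contraction does not prove Theorem \ref{thm:A}. We
extend the functions almost analytically to $\CC^d$, and replace $\Cinf$ by a
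complex of length $d$ made of $L^2$ forms (Section \ref{sec:dolb}). In this complex
the rough contraction is good enough, and it has to be used only $d+1$ times
(Section \ref{sec:div}). For Theorem \ref{thm:B} we need in addition a quantitative
general position statement for almost analytic maps (Proposition \ref{prop:avoid}).
The origins of the analytic tools are described in Remarks \ref{rem:tools} and
\ref{rem:history}. We do not claim that the exponent $2d+2$ is optimal.

\section{Preliminaries on Koszul Complexes and Almost Analytic Functions}
\label{sec:prelim}

Let $A$ be a commutative ring and $\bsym{a} = (a_1, \ldots, a_n)$ a sequence in it.
The Koszul complex $\opn{K}(A; \bsym{a})$ is the exterior algebra over $A$ on
generators $e_1, \ldots, e_n$ of degree $-1$. Its differential is the odd
$A$-linear derivation $\delta$ with $\delta(e_l) = a_l$. We write
$\bsym{a}^i := (a_1^i, \ldots, a_n^i)$. For $j \geq i$ there is a DG algebra
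homomorphism
\[ p_{j,i} : \opn{K}(A; \bsym{a}^j) \to \opn{K}(A; \bsym{a}^i) , \qquad
e_l \mapsto a_l^{j-i} e_l . \]

\begin{dfn}
The sequence $\bsym{a}$ is {\em weakly proregular} if for every $k < 0$ and every
$i$ there is $j \geq i$ with $\mrm{H}^k(p_{j,i}) = 0$. An ideal is weakly
proregular if it has a weakly proregular generating sequence.
\end{dfn}

We denote by $\opn{K}^{\vee}_{\infty}(A; \bsym{a})$ the tensor product of the
complexes $A \to A[a_l^{-1}]$, each placed in degrees $0$ and $1$. Its top
cohomology is
\begin{equation} \label{eqn:top}
\mrm{H}^n \bigl( \opn{K}^{\vee}_{\infty}(A; \bsym{a}) \bigr) \cong
\varinjlim_j \, A / (\bsym{a}^j) ,
\end{equation}
where the transition maps are multiplication by $a_1 \cdots a_n$.

A complex $M$ is {\em cohomologically $\fa$-torsion} if $\RG_{\fa}(M) \to M$ is an
isomorphism, and {\em cohomologically $\fa$-adically complete} if
$M \to \LL_{\fa}(M)$ is an isomorphism. The corresponding full subcategories are
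$\DA_{\fa \textup{-tor}}$ and $\DA_{\fa \textup{-com}}$. We shall use the following
results.

\begin{thm}[\cite{PSY}] \label{thm:psy}
Let $\fa \subset A$ be generated by a weakly proregular sequence $\bsym{a}$ of
length $n$, and let $M, N \in \DA$.
\begin{enumerate}
\item There is a complex $\opn{Tel}(A; \bsym{a})$ of free modules, concentrated in
degrees $0, \ldots, n$, with functorial isomorphisms
\[ \RG_{\fa}(M) \cong \opn{K}^{\vee}_{\infty}(A; \bsym{a}) \ot_A M \cong
\opn{Tel}(A; \bsym{a}) \ot_A M \]
and $\LL_{\fa}(M) \cong \opn{Hom}_A(\opn{Tel}(A; \bsym{a}), M)$.

\item The functors $\RG_{\fa}$ and $\LL_{\fa}$ take values in
$\DA_{\fa \textup{-tor}}$ and $\DA_{\fa \textup{-com}}$ respectively, and they
restrict to quasi-inverse equivalences between these categories.

\item There is a functorial isomorphism
\[ \opn{RHom}_A(\RG_{\fa}(M), N) \cong \opn{RHom}_A(M, \LL_{\fa}(N)) . \]
\end{enumerate}
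\end{thm}

We turn to analysis. Points of $\CC^d$ are written $z = x + \ii y$ with
$x, y \in \R^d$. For an open ball $B \subset \R^d$ and $k \geq 0$ we put
\[ \Omega_k := \{ x + \ii y \mid x \in B , \ |y| < 2^{-k} \} , \qquad
\Omega := \Omega_0 . \]
For a function or a form $u$ on $\Omega$, the notation $u = \Oinf$ means that for
every $m \geq 0$ there is a constant $C_m$ with $|u| \leq C_m |y|^m$ on $\Omega$. A
sequence of numbers $(s_k)$ is {\em rapidly decreasing} if $s_k = O(2^{-km})$ for
every $m$.

\begin{dfn}
A smooth function $F : \CC^d \to \CC$ is {\em almost analytic} if $\db F$ is flat
on $\R^d$. The ring of almost analytic functions is denoted by $\mcal{O}$.
\end{dfn}

The next lemma is standard; cf.\ \cite{Mat}.

\begin{lem} \label{lem:aa}
\begin{enumerate}
\item Every compactly supported smooth function $f : \R^d \to \CC$ is the
restriction of some $F \in \mcal{O}$.
\item If $F \in \mcal{O}$ then $\db F = \Oinf$. If moreover $F$ vanishes on $B$,
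then $F = \Oinf$.
\end{enumerate}
\end{lem}

\begin{proof}
A smooth function $F$ is almost analytic if and only if
$\partial_y^{\alpha} F = \ii^{|\alpha|} \partial_x^{\alpha} F$ on $\R^d$ for all
$\alpha$. So (1) follows from Borel's lemma, and (2) follows from Taylor's formula
in the variable $y$.
\end{proof}

\begin{lem} \label{lem:majorant}
Let $u \geq 0$ be a function on $\Omega$ with $u = \Oinf$. There is a Lipschitz
function $\theta \geq u$ on $\Omega$ with $\theta = \Oinf$.
\end{lem}

\begin{proof}
The sequence $s_k := \sup_{\Omega_k} u$ is rapidly decreasing. Define
\begin{equation} \label{eqn:kappa}
\kappa(t) := \min(1, \max(0, t-1))
\end{equation}
and $\theta(z) := \sum_{k \geq 0} s_k \, \kappa(2^{k+2} |y|)$. The Lipschitz
constant of $\theta$ is at most $\sum 2^{k+2} s_k$. The $k$-th term equals $s_k$
for $|y| \geq 2^{-k-1}$, and $u$ vanishes for $y = 0$; so $\theta \geq u$. The
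$k$-th term vanishes for $|y| \leq 2^{-k-2}$; so $\theta = \Oinf$.
\end{proof}

\begin{lem} \label{lem:square}
Let $u, v \geq 0$ be bounded functions on $\Omega$. Assume that for every
$m \geq 1$ there is $C_m > 0$ with $u \leq C_m (v + |y|^m)$. Then
$u^2 \leq C v + \Oinf$ for some constant $C$.
\end{lem}

\begin{proof}
Take $C := \max(1, 4 C_1^2 \sup v)$ and $r := \max(0, u^2 - C v)$. Fix $m$ and let
$t := 1 / (4 C_m^2)$. We have to show that $r = O(|y|^m)$. This holds where
$|y| \geq t$, since $r$ is bounded. It holds where $v \leq |y|^m$, since there
$u \leq 2 C_m |y|^m$. At the remaining points $|y| < t$ and $v > |y|^m$, and we
claim that $r = 0$. Indeed, if $v \leq t$ then $u^2 \leq 4 C_m^2 v^2 \leq v$. If
$v > t$ then $v > |y|$, so $u \leq 2 C_1 v$ and $u^2 \leq C v$.
\end{proof}

Finally we recall H\"ormander's estimate \cite[Theorem 2.2.3]{Ho1}, in the case that
we need. Here and below $\db$ is taken in the sense of distributions.

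\begin{thm}[H\"ormander] \label{thm:horm}
Let $V \subset \CC^d$ be a bounded convex open set, let $q \geq 1$, and let $g$ be
an $L^2$ form of type $(0,q)$ on $V$ with $\db g = 0$. Then $g = \db v$ for an $L^2$
form $v$ of type $(0,q-1)$ with $\| v \| \leq C \| g \|$. The constant $C$ depends
only on $d$ and on an upper bound for the diameter of $V$.
\end{thm}

\section{The Reduced Dolbeault Complex} \label{sec:dolb}

In this section a ball $B \subset \R^d$ is fixed. The $L^2$ norm on $\Omega_k$ is
denoted by $\| \cdot \|_k$. An $L^2$ form $u$ on $\Omega$ is called
{\em negligible} if the sequence $\| u \|_k$ is rapidly decreasing. For instance, a
measurable form that is $\Oinf$ almost everywhere is negligible.

\begin{dfn}
Let $\mcal{L}^q$ be the space of $(0,q)$-forms $u$ on $\Omega$ such that $u$ and
$\db u$ are in $L^2$. Let $\mcal{N}^q \subset \mcal{L}^q$ consist of the forms $u$
such that $u$ and $\db u$ are negligible. The {\em reduced Dolbeault complex} is
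$\mcal{Q} := \mcal{L} / \mcal{N}$, with differential $\db$.
\end{dfn}

Multiplication by $G \in \mcal{O}$ preserves $\mcal{L}$ and $\mcal{N}$. For
$u \in \mcal{L}$ we have $\db(G u) - G \db u = \db G \wedge u$. This form lies in
$\mcal{N}$, because $\db G = \Oinf$ and
$\db(\db G \wedge u) = - \db G \wedge \db u$. Thus $\mcal{Q}$ is a complex of
$\mcal{O}$-modules, concentrated in degrees $0, \ldots, d$.

\begin{thm} \label{thm:dolb}
\begin{enumerate}
\item $\mrm{H}^q(\mcal{Q}) = 0$ for all $q > 0$.
\item There is a $\CC$-linear map $\rho : \mrm{H}^0(\mcal{Q}) \to \Cinf(B, \CC)$
such that $\rho(1) = 1$, and $\rho(G u) = G|_B \cdot \rho(u)$ for all
$G \in \mcal{O}$.
\end{enumerate}
\end{thm}

\begin{proof}
A cocycle of degree $q$ in $\mcal{Q}$ is represented by a form $u \in \mcal{L}^q$
such that $\db u$ is negligible. The sets $\Omega_k$ are convex and have bounded
diameters. By Theorem \ref{thm:horm} there are $(0,q)$-forms $v_k$ on $\Omega_k$
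such that $\db v_k = \db u$ and the sequence $\| v_k \|_k$ is rapidly decreasing.
(If $q = d$ we take $v_k := 0$.)

\medskip \noindent
(1) Assume $q > 0$. The form $v_k - v_{k+1}$ is closed on $\Omega_{k+1}$. So it
equals $\db b_k$, with $\| b_k \|_{k+1}$ rapidly decreasing. Choose a smooth function
$\chi(y)$ that equals $1$ for $|y| \leq 1/4$ and has compact support in
$\{ |y| < 1/2 \}$. Let $\chi_k := \chi(2^k y)$. The form $\chi_k b_k$, extended by
zero, belongs to $\mcal{L}^{q-1}$. Since $|\db \chi_k| = O(2^k)$, the $L^2$ norms of
$\chi_k b_k$ and of $\db(\chi_k b_k)$ are rapidly decreasing. Hence
$b := \sum_{k \geq 0} \chi_k b_k$ belongs to $\mcal{L}^{q-1}$.

Put $u' := v_0 - \db b$. On $\Omega_{k+1}$ we have $\chi_j = 1$ for all $j < k$, and
therefore
\[ u' = v_k - \sum_{j \geq k} \db(\chi_j b_j) \quad \text{on } \Omega_{k+1} . \]
This shows that $u'$ is negligible. So is $\db u' = \db u$, and thus
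$u' \in \mcal{N}^q$. The closed form $u - v_0$ equals $\db b'$ for some
$b' \in \mcal{L}^{q-1}$. We get $u = \db(b + b') + u'$, as required.

\medskip \noindent
(2) Assume $q = 0$. The function $h_k := u - v_k$ is holomorphic on $\Omega_k$, and
the sequence $\| h_{k+1} - h_k \|_{k+1}$ is rapidly decreasing. For $x \in B$ let
$D_k(x) \subset \CC^d$ be the open ball of radius $2^{-k-1}$ around $x$. When $x$
stays in a compact subset of $B$ and $k$ is large, we have
$D_k(x) \subset \Omega_{k+1}$. The Cauchy estimates then give
\[ \sup_{D_{k+1}(x)} | \partial^{\alpha} (h_{k+1} - h_k) | \leq
C_{\alpha} \, 2^{k (d + |\alpha|)} \, \| h_{k+1} - h_k \|_{k+1} . \]
The right side is summable in $k$. Hence the functions $h_k|_B$ converge in
$\Cinf(B, \CC)$ to a function $h$. By summing the differences we also see that
$\sup_{D_k(x)} |h_k|$ stays bounded as $k \to \infty$.

The mean value of $h_k$ on $D_k(x)$ is $h_k(x)$. The mean value of $|v_k|$ on
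$D_k(x)$ is $O(2^{kd} \| v_k \|_k)$, which tends to $0$. It follows that the mean
values of $|u|$ on the balls $D_k(x)$ are bounded, and that
\begin{equation} \label{eqn:mean}
h(x) = \lim_{k \to \infty} \, \frac{1}{\opn{vol} D_k(x)} \int_{D_k(x)} u .
\end{equation}
By this formula $h$ is independent of the choices, is linear in $u$, and is zero
when $u$ is negligible. We define $\rho(u) := h$. Clearly $\rho(1) = 1$. For
$G \in \mcal{O}$ we have $|G - G(x)| = O(2^{-k})$ on $D_k(x)$. Since the mean values
of $|u|$ are bounded, (\ref{eqn:mean}) gives $\rho(G u)(x) = G(x) \rho(u)(x)$.
\end{proof}

\section{Division in the Koszul Complex} \label{sec:div}

We keep the ball $B$. The next theorem is the tool used in both Sections
\ref{sec:wpr} and \ref{sec:radical}. Norms of vectors, and of elements of exterior
algebras, are Euclidean.

\begin{thm} \label{thm:div}
Let $\bsym{F} = (F_1, \ldots, F_n)$ be a sequence in $\mcal{O}$, let $k \leq 0$, and
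let $S \in \opn{K}(\mcal{O}; \bsym{F})^k$. Denote by $\bsym{a}$ and $s$ the
restrictions of $\bsym{F}$ and $S$ to $B$. Assume that $\delta(s) = 0$, and that
\[ |S| \leq C |\bsym{F}|^{2d+1} + \Oinf \quad \text{on } \Omega \]
for some constant $C$. Then $s$ is a coboundary in
$\opn{K}(\Cinf(B, \CC); \bsym{a})$.
\end{thm}

\begin{proof}
We calculate in the exterior algebra on the odd generators
$e_1, \ldots, e_n$, $\mrm{d} \bar{z}_1, \ldots, \mrm{d} \bar{z}_d$, with functions on
$\Omega$ as coefficients. It carries two odd derivations. The first is $\delta$,
with $\delta(e_l) = F_l$, which kills functions and the $\mrm{d} \bar{z}_j$. The
second is $\db$, which kills the $e_l$. Put $D := \delta + \db$. The operator
$D^2 = \delta \db + \db \delta$ is the even derivation that kills functions and the
$\mrm{d} \bar{z}_j$, and sends $e_l$ to $\db F_l$. So $D^2$ is an operator of order
zero, with coefficients that are $\Oinf$.

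\medskip \noindent
Step 1. On the open set $\{ \bsym{F} \neq 0 \}$ define
\[ \sigma := |\bsym{F}|^{-2} \sum_l \bar{F}_l \, e_l , \qquad
\beta := \db \sigma , \qquad
U := \sigma (1 + \beta)^{-1} = \sum_{q = 0}^{d} (-1)^q \sigma \beta^q . \]
Here $\sigma$ and $U$ are odd, $\beta$ is even, and $\beta^{d+1} = 0$. We have
$\delta(\sigma) = 1$. Therefore $D \sigma = 1 + \beta$, and
\[ \gamma := D \beta = D^2 \sigma = |\bsym{F}|^{-2} \sum_l \bar{F}_l \, \db F_l . \]
The Leibniz rule gives $D U = 1 + \sigma (1 + \beta)^{-2} \gamma$.

We write $\lesssim$ for an inequality up to a constant factor. The functions $F_l$
and their first derivatives are bounded on $\Omega$. So
$|\sigma| \lesssim |\bsym{F}|^{-1}$, $|\beta| \lesssim |\bsym{F}|^{-2}$ and
$|\gamma| \lesssim |\db \bsym{F}| \, |\bsym{F}|^{-1}$. The product of $\beta^d$ with
any $(0,1)$-form $\eta$ is zero. Hence
\begin{equation} \label{eqn:U}
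|U| \lesssim |\bsym{F}|^{-2d-1} , \quad
|\eta U| \lesssim |\eta| \, |\bsym{F}|^{-2d+1} , \quad
|D U - 1| \lesssim |\db \bsym{F}| \, |\bsym{F}|^{-2d} .
\end{equation}

\medskip \noindent
Step 2. The coefficients of $\delta(S)$ lie in $\mcal{O}$ and vanish on $B$. By Lemma
\ref{lem:aa} both $D S$ and $\db \bsym{F}$ are $\Oinf$. The $(2d+2)$-nd root of a
nonnegative $\Oinf$ function is again $\Oinf$. So Lemma \ref{lem:majorant} provides
a Lipschitz function $\theta_0 \geq 0$ with $\theta_0 = \Oinf$, such that
\begin{equation} \label{eqn:theta}
|\db \bsym{F}| + |D S| \leq \theta^{2d+2} , \qquad
|S| \leq C |\bsym{F}|^{2d+1} + \theta^{2d+2}
\end{equation}
for $\theta = \theta_0$. Now take $0 < \epsilon \leq 1$ and
$\theta := \theta_0 + \epsilon$. Then (\ref{eqn:theta}) still holds. The constants
in the rest of this step are independent of $\epsilon$.

Let $\chi := \kappa(|\bsym{F}| / \theta)$, with $\kappa$ as in (\ref{eqn:kappa}).
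This Lipschitz function equals $0$ where $|\bsym{F}| \leq \theta$, and equals $1$
where $|\bsym{F}| \geq 2 \theta$. The form $\db \chi$ vanishes outside the set
$\{ \theta \leq |\bsym{F}| \leq 2 \theta \}$, and $|\db \chi| \lesssim \theta^{-1}$
almost everywhere. Define
\[ W_{\epsilon} := \chi \, U S . \]
This is a Lipschitz form on all of $\Omega$, since $\chi = 0$ where
$|\bsym{F}| \leq \epsilon$. Where $|\bsym{F}| \geq \theta$ we have
$|S| \lesssim |\bsym{F}|^{2d+1}$. So $|W_{\epsilon}| \lesssim 1$ by (\ref{eqn:U}).
Next,
\[ E_{\epsilon} := D W_{\epsilon} - S =
(\chi - 1) S + (\db \chi) U S + \chi (D U - 1) S - \chi \, U \, D S . \]
The first two terms are supported where $|\bsym{F}| \leq 2 \theta$, and there
$|S| \lesssim \theta^{2d+1}$. The last three terms are supported where
$|\bsym{F}| \geq \theta$. By (\ref{eqn:U}) and (\ref{eqn:theta}) the four terms are
bounded, up to constants, by
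\[ \theta^{2d+1} , \qquad
\theta^{-1} \theta^{-2d+1} \theta^{2d+1} , \qquad
\theta^{2d+2} |\bsym{F}| , \qquad
\theta^{-2d-1} \theta^{2d+2} \]
respectively. Thus $|E_{\epsilon}| \lesssim \theta_0 + \epsilon$ almost everywhere.

\medskip \noindent
Step 3. Along a suitable sequence $\epsilon \to 0$ the forms $W_{\epsilon}$ and
$E_{\epsilon}$ converge weakly in $L^2(\Omega)$. Their limits $W$ and $E$ satisfy
$|W| \lesssim 1$ and $|E| \lesssim \theta_0$ almost everywhere, and
\begin{equation} \label{eqn:DW}
D W = S + E
\end{equation}
in the sense of distributions. Since $\db W = S + E - \delta(W)$ is in $L^2$, the
coefficients of $W$ with respect to the monomials in the $e_l$ belong to
$\mcal{L}$. Applying $D$ to (\ref{eqn:DW}) we get
\[ \db E = D^2 W - D S - \delta(E) . \]
Each term on the right is $\Oinf$ almost everywhere, and so is $E$. Hence the
coefficients of $E$ belong to $\mcal{N}$.

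\medskip \noindent
Step 4. Write $K := \opn{K}(\mcal{O}; \bsym{F})$. By Step 3, equation
(\ref{eqn:DW}) says that $S \ot 1$ is a coboundary in
$K \ot_{\mcal{O}} \mcal{Q}$. The inclusion $\mrm{H}^0(\mcal{Q}) \to \mcal{Q}$ is a
quasi-isomorphism by Theorem \ref{thm:dolb}(1), and $K$ is a bounded complex of free
$\mcal{O}$-modules. So the inclusion
\[ K \ot_{\mcal{O}} \mrm{H}^0(\mcal{Q}) \to K \ot_{\mcal{O}} \mcal{Q} \]
is a quasi-isomorphism too, and $S \ot 1$ is already a coboundary in its source. By
Theorem \ref{thm:dolb}(2), the map $\rho$ induces a homomorphism of complexes
\[ K \ot_{\mcal{O}} \mrm{H}^0(\mcal{Q}) \to \opn{K}(\Cinf(B, \CC); \bsym{a}) \]
that sends $S \ot 1$ to $s$.
\end{proof}

\begin{rem} \label{rem:tools}
The combination of the Koszul and Dolbeault complexes goes back to H\"ormander
\cite{Ho2}, and we write the form $U$ in the manner of Andersson \cite{An1}. For
$k = 0$ the theorem is a statement of Brian\c{c}on-Skoda type \cite{BS}; see
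\cite{An2} for smooth functions and holomorphic generators. The description of
smoothness by the decay of $\db$ is due to Dyn'kin \cite{Dy}. Thilliez \cite{Th}
used it, with a truncated quotient and a $\db$-correction, to divide by a single
function of one variable; see also \cite{NRS}. The cutoff in Step 2 plays the role
of that truncation.
\end{rem}

\section{Weak Proregularity of Smooth Functions} \label{sec:wpr}

To pass from manifolds to closed subsets we need a form of Tougeron's lemma on flat
functions \cite[Chapter V]{To}. We include the proof.

\begin{lem} \label{lem:toug}
Let $Z \subset \R^d$ be closed and nonempty, and let
$V := \{ x \mid \opn{dist}(x, Z) < 1 \}$. Let $h_1, \ldots, h_r$ be compactly
supported smooth functions on $\R^d$ that are flat on $Z$. There is a smooth real
function $\psi$ on $V$, flat on $Z$ and positive on $V \setminus Z$, such that every
quotient $h_l / \psi^j$ extends to a smooth function on $V$ that is flat on $Z$.
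\end{lem}

\begin{proof}
For $k \geq 0$ let
$V_k := \{ x \mid 2^{-k-1} \leq \opn{dist}(x, Z) \leq 2^{-k} \}$ and
$s_{\alpha, k} := \max_l \sup_{V_k} |\partial^{\alpha} h_l|$. By Taylor's formula,
the sequences $(s_{\alpha, k}^{1/m})_k$ are rapidly decreasing for all $\alpha$ and
$m \geq 1$. Enumerate them, together with $(2^{-k^2})_k$, as $(t_{\nu, k})_k$ with
$\nu \geq 1$. Choose $c_{\nu} > 0$ such that
$c_{\nu} t_{\nu, k} \leq 2^{-\nu} 2^{-k \nu}$ for all $k$. Then
$\epsilon_k := \sum_{\nu} c_{\nu} t_{\nu, k}$ is positive and rapidly decreasing, and
$s_{\alpha, k} = O(\epsilon_k^m)$ for all $\alpha$ and $m$.

By mollifying characteristic functions we obtain smooth functions $\phi_k \geq 0$
that equal $1$ on $V_k$, vanish near $Z$, and satisfy
$|\partial^{\alpha} \phi_k| \leq C_{\alpha} 2^{k |\alpha|}$. The series
$\psi := \sum \epsilon_k \phi_k$ converges uniformly with all its derivatives. Its
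sum is flat on $Z$, and $\psi \geq \epsilon_k$ on $V_k$. So on $V_k$ we have
$\partial^{\alpha}(h_l / \psi^j) = O(\epsilon_k^{m - j - |\alpha|})$ for every $m$.
Thus all derivatives of $h_l / \psi^j$ decay faster than any power of the distance
to $Z$. Its extension by zero is therefore smooth, and flat on $Z$.
\end{proof}

\begin{thm} \label{thm:wpr}
Let $Z$ be a closed subset of a manifold $X$ of dimension $d$, and let
$c := 2d + 2$. For any finite sequence $\bsym{a}$ in $A = \mcal{E}(Z)$, the
homomorphism
\[ \mrm{H}^k(p_{ci, i}) : \mrm{H}^k \bigl( \opn{K}(A; \bsym{a}^{ci}) \bigr) \to
\mrm{H}^k \bigl( \opn{K}(A; \bsym{a}^{i}) \bigr) \]
is zero for all $k < 0$ and $i \geq 1$.
\end{thm}

\begin{proof}
Replacing $\bsym{a}$ with $\bsym{a}^i$, we may assume that $i = 1$. Write
$p := p_{c,1}$ and $\bsym{a} = (a_1, \ldots, a_n)$. We may also assume that
$\K = \CC$, since the real case follows by taking real parts.

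\medskip \noindent
Step 1. Assume $Z = X$. Let $t \in \opn{K}(A; \bsym{a}^c)^k$ be a cocycle. The
differential $\delta$ is $A$-linear. So, by a partition of unity, it suffices to
prove that $p(t)$ is a coboundary near each point of $X$. Choose a chart around the
point, and a ball $B$ containing the point whose closure lies in the chart. By Lemma
\ref{lem:aa}(1) there are a sequence $\bsym{F}$ in $\mcal{O}$ and an element
$T = \sum_I T_I e_I$ of $\opn{K}(\mcal{O}; \bsym{F}^c)^k$ that restrict on $B$ to
$\bsym{a}$ and $t$. Consider
\[ S := p(T) = \sum_I T_I \Bigl( \, \prod_{l \in I} F_l^{2d+1} \Bigr) e_I . \]
The subsets $I \subset \{ 1, \ldots, n \}$ that occur here are nonempty, because
$k < 0$. Hence $|S| \lesssim |\bsym{F}|^{2d+1}$ on $\Omega$. The restriction of $S$
to $B$ is the cocycle $p(t)$, and it is a coboundary by Theorem \ref{thm:div}.

\medskip \noindent
Step 2. Now let $Z$ be arbitrary. Lift $\bsym{a}$ and the given cocycle to
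$\Cinf(X)$. We obtain $t \in \opn{K}(\Cinf(X); \bsym{a}^c)^k$ such that the
coefficients of $\delta(t)$ are flat on $Z$. We must write $p(t)$ as the sum of a
coboundary and an element with coefficients flat on $Z$. This problem is local too,
and it is trivial away from $Z$. Passing to a chart around a point of $Z$, and
multiplying $t$ by a cutoff function, we may assume that $X = \R^d$ and that $t$ has
compact support.

Apply Lemma \ref{lem:toug} to the coefficients of $\delta(t)$. On $V$ we get
$\delta(t) = \psi^c t'$, where the coefficients of $t'$ are flat on $Z$. The element
$\delta(t')$ vanishes on $Z$. It vanishes on $V \setminus Z$ as well, since
$\psi^c \delta(t') = 0$. It follows that $t - e_{n+1} t'$ is a cocycle in the Koszul
complex of the sequence $(a_1^c, \ldots, a_n^c, \psi^c)$ over $\Cinf(V)$.

By Step 1 the image of this cocycle in the Koszul complex of
$(a_1, \ldots, a_n, \psi)$ equals $\delta(w + e_{n+1} w')$, for some $w$ and $w'$
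that do not involve $e_{n+1}$. Comparing the terms without $e_{n+1}$ we find
$p(t) = \delta(w) + \psi w'$. Since $\psi$ is flat on $Z$, we are done.
\end{proof}

The theorem does not extend to all quotients of $\Cinf(X)$, even by principal
ideals.

\begin{exa}
Let $f := \exp(-1/x^2) \in \Cinf(\R)$ and $A := \Cinf(\R) / (f)$. The class of
$x^{-j} f$ in $A$ is killed by $x^j$. It is not killed by $x^{j-1}$, because
$x^{-1} f \notin (f)$. Thus $\mrm{H}^{-1}(p_{j,1}) \neq 0$ for every $j \geq 1$, and
the sequence $(x)$ is not weakly proregular in $A$.
\end{exa}

\section{Generation up to Radical} \label{sec:radical}

The image of a holomorphic map from $\CC^d$ to $\CC^{d+1}$ misses almost every real
point. In this section we prove a quantitative substitute for this fact, valid for
quotients of almost analytic functions, and then we apply Theorem \ref{thm:div}.

\begin{lem} \label{lem:hyp}
Given $d$ and $j$, there is an integer $\mu$ with the following property: the image
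of any polynomial map $\pi : \CC^d \to \CC^{d+1}$ of degree at most $j$ lies in the
zero set of a nonzero polynomial of degree at most $\mu$.
\end{lem}

\begin{proof}
On polynomials of degree at most $\mu$, the linear map $P \mapsto P \circ \pi$ goes
from a space of dimension $\binom{\mu + d + 1}{d + 1}$ to a space of dimension
$\binom{\mu j + d}{d}$. For large $\mu$ the first number is the bigger one.
\end{proof}

\begin{lem} \label{lem:tube}
Given $r, \mu \geq 1$ and $R > 0$, there is a constant $C$ with the following
property. Let $P \in \CC[u_1, \ldots, u_r]$ be nonzero of degree at most $\mu$, and
let $\eta > 0$. Then the set of points $\lambda \in [-R, R]^r$ within distance
$\eta$ of a complex zero of $P$ has Lebesgue measure at most $C \eta$.
\end{lem}

\begin{proof}
Suppose $P(\lambda + w) = 0$ and $|w| \leq \eta$. Choose a multi-index $\alpha$ that
maximizes $(2 r \eta)^{|\alpha|} |\partial^{\alpha} P(\lambda)|$. The maximum is
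positive. If $\alpha = 0$, then Taylor's formula gives
\[ |P(\lambda)| = |P(\lambda + w) - P(\lambda)| \leq
|P(\lambda)| \sum_{\alpha' \neq 0} \frac{(2r)^{-|\alpha'|}}{\alpha' !} =
\bigl( \exp(1/2) - 1 \bigr) |P(\lambda)| , \]
which is impossible. So $\partial^{\alpha} P = \partial_l Q$, for some index $l$ and
some partial derivative $Q$ of $P$ of order $|\alpha| - 1 < \mu$. By maximality,
\begin{equation} \label{eqn:logder}
\partial_l Q(\lambda) \neq 0 \quad \text{and} \quad
|Q(\lambda)| \leq 2 r \eta \, |\partial_l Q(\lambda)| .
\end{equation}

Fix $Q$, $l$ and all coordinates of $\lambda$ except $\lambda_l$. If
(\ref{eqn:logder}) has a solution, then $Q$ becomes a nonconstant polynomial in one
variable, with roots $\zeta_1, \ldots, \zeta_{\mu'}$ and $\mu' \leq \mu$. Its
logarithmic derivative is $\sum_j (u_l - \zeta_j)^{-1}$. So (\ref{eqn:logder})
forces $\lambda_l$ to lie within distance $2 r \mu \eta$ of a root, and hence in a
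set of measure at most $4 r \mu^2 \eta$. Now use Fubini's theorem, and sum over the
pairs $(Q, l)$, whose number is bounded in terms of $r$ and $\mu$.
\end{proof}

\begin{prop} \label{prop:avoid}
Let $B \subset \R^d$ be a ball and $F_0, \ldots, F_{d+1} \in \mcal{O}$. For
$\lambda \in \R^{d+1}$ put
\[ \bsym{G}_{\lambda} :=
(F_1 - \lambda_1 F_0, \ldots, F_{d+1} - \lambda_{d+1} F_0) . \]
Then for almost every $\lambda$ there are constants $C_1, C_2, \ldots$ such that
\[ |F_0|^{6d+2} \leq C_m \bigl( |\bsym{G}_{\lambda}| + |y|^m \bigr)
\quad \text{on } \Omega \]
for every $m \geq 1$.
\end{prop}

\begin{proof}
A countable union of null sets is null. So we may fix $m$, and restrict $\lambda$ to
a cube $[-R, R]^{d+1}$. On the set $\{ F_0 \neq 0 \}$ define
$\Phi := (F_1 / F_0, \ldots, F_{d+1} / F_0)$. For $0 < t \leq 1$ let
\[ \Sigma_t := \{ z \in \Omega \mid |F_0(z)| \geq t , \ |y|^m \leq t \} . \]
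Let $Y_t$ be the set of $\lambda$ in the cube such that
$|\Phi(z) - \lambda| < t^{6d+1}$ for some $z \in \Sigma_t$.

\medskip \noindent
Step 1. We prove that the measure of $Y_t$ is $O(t)$ as $t \to 0$. Since $\Omega$ is
bounded and has real dimension $2d$, the set $\Sigma_t$ is covered by $O(t^{-6d})$
balls of radius $t^3$ with centers in $\Sigma_t$. Consider one of them, with center
$z_0$. All estimates below are uniform in $z_0$. For small $t$ we have
$|F_0| \geq t/2$ and $|y| \leq 2 t^{1/m}$ on this ball. Hence the derivatives of
$\Phi$ of order $j$ are $O(t^{-j-1})$ there. Moreover
\[ \db(F_l / F_0) = (F_0 \, \db F_l - F_l \, \db F_0) / F_0^2 , \]
and the numerator is flat on $\R^d$. So each derivative of $\Phi$ that involves some
$\partial / \partial \bar{z}_j$ is $O(t^N)$ on the ball, for every $N$.

Expand $\Phi$ at $z_0$ in powers of $z - z_0$ and $\bar{z} - \bar{z}_0$, up to total
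degree $3d$. The remainder is
\[ O \bigl( t^{-(3d+2)} \, t^{3(3d+1)} \bigr) = O(t^{6d+1}) . \]
The terms that involve $\bar{z} - \bar{z}_0$ obey the same bound. Thus there is a
holomorphic polynomial map $\pi : \CC^d \to \CC^{d+1}$, of degree at most $3d$, such
that $|\Phi - \pi| = O(t^{6d+1})$ on the ball. The points of $Y_t$ that come from
this ball lie within distance $O(t^{6d+1})$ of the image of $\pi$. By Lemmas
\ref{lem:hyp} and \ref{lem:tube} they form a set of measure $O(t^{6d+1})$. Summing
over the balls gives the claim.

\medskip \noindent
Step 2. Let $t$ run through the numbers $2^{-\nu}$. By Step 1 and the Borel-Cantelli
lemma, for almost every $\lambda$ there is $t_0 = 2^{-\nu_0} \leq 1$ such that
$\lambda \notin Y_t$ for all these $t \leq t_0$. Fix such a $\lambda$.

Take $z \in \Omega$ with $F_0(z) \neq 0$, and let $t$ be the largest number
$2^{-\nu}$ that does not exceed $\min(t_0, |F_0(z)|)$. Since $F_0$ is bounded on
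$\Omega$, we have $|F_0(z)| \leq C t$ with $C$ independent of $z$. If
$z \in \Sigma_t$, then
\[ |\bsym{G}_{\lambda}(z)| = |F_0(z)| \, |\Phi(z) - \lambda| \geq t^{6d+2} . \]
If $z \notin \Sigma_t$, then $|y|^m > t \geq t^{6d+2}$. In both cases the desired
inequality holds with $C_m := C^{6d+2}$.
\end{proof}

\begin{thm} \label{thm:radical}
Let $X$ be a manifold of dimension $d$, let $A$ be a quotient ring of $\Cinf(X)$, and
let $a_1, \ldots, a_n \in A$. There are $\R$-linear combinations
$b_1, \ldots, b_{d+1}$ of $a_1, \ldots, a_n$ such that the ideals
$(a_1, \ldots, a_n)$ and $(b_1, \ldots, b_{d+1})$ have the same radical.
\end{thm}

\begin{proof}
By lifting the elements we may assume that $A = \Cinf(X)$. If $n \leq d+1$ there is
nothing to prove. Otherwise we lower the number of generators one at a time. For
this it is enough to prove the following: given $a_0, \ldots, a_{d+1} \in A$, there
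is $\lambda \in \R^{d+1}$ such that
\begin{equation} \label{eqn:elim}
a_0^N \in (a_1 - \lambda_1 a_0, \ldots, a_{d+1} - \lambda_{d+1} a_0) ,
\qquad N := (12 d + 4)(2d + 1) .
\end{equation}
As before we may take $\K = \CC$.

Cover $X$ by countably many coordinate balls $B$, each with closure inside its
chart. For each of them extend the functions $a_l|_B$ to functions
$F_l \in \mcal{O}$. Choose one $\lambda$ that satisfies the conclusion of
Proposition \ref{prop:avoid} for all these balls. For each ball, Lemma
\ref{lem:square} gives $|F_0|^{12d+4} \leq C |\bsym{G}_{\lambda}| + \Oinf$. Raising
this to the power $2d+1$ we get
\[ |F_0^N| \leq C' |\bsym{G}_{\lambda}|^{2d+1} + \Oinf . \]
Theorem \ref{thm:div}, with $k = 0$ and $S = F_0^N$, says that (\ref{eqn:elim}) holds
in $\Cinf(B)$. Neither $\lambda$ nor $N$ depends on $B$. So a partition of unity
gives (\ref{eqn:elim}) on $X$.
\end{proof}

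\begin{rem} \label{rem:Cr}
For finite $r$, the function $w \mapsto w_l^{r+3} / |w|^2$, extended by zero, is of
class $\mrm{C}^r$ on $\K^n$. So in the ring $\mrm{C}^r(X)$ the ideal
$(a_1, \ldots, a_n)$ has the same radical as the principal ideal
$(\sum |a_l|^2)$.
\end{rem}

\section{MGM Equivalence on Manifolds} \label{sec:mgm}

Throughout this section $A = \mcal{E}(Z)$, where $Z$ is a closed subset of a manifold
$X$ of dimension $d$.

\begin{thm} \label{thm:mgm}
Let $\fa \subset A$ be a finitely generated ideal, and let $M, N \in \DA$.
\begin{enumerate}
\item The functors $\RG_{\fa}$ and $\LL_{\fa}$ take values in
$\DA_{\fa \textup{-tor}}$ and $\DA_{\fa \textup{-com}}$ respectively, and they
restrict to quasi-inverse equivalences between these categories.

\item There is a functorial isomorphism
\[ \opn{RHom}_A(\RG_{\fa}(M), N) \cong \opn{RHom}_A(M, \LL_{\fa}(N)) . \]

\item There is a complex $T$ of free $A$-modules, concentrated in degrees
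$0, \ldots, d+1$, with functorial isomorphisms
\[ \RG_{\fa}(M) \cong T \ot_A M , \qquad \LL_{\fa}(M) \cong \opn{Hom}_A(T, M) . \]
Hence both functors have cohomological dimension at most $d+1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:radical} there is a sequence $\bsym{b}$ of length $d+1$ that
generates an ideal $\fb$ with $\sqrt{\fb} = \sqrt{\fa}$. Each of the two ideals
contains a power of the other. So $\Gamma_{\fa} = \Gamma_{\fb}$ and
$\Lambda_{\fa} = \Lambda_{\fb}$. The sequence $\bsym{b}$ is weakly proregular by
Theorem \ref{thm:wpr}. Now apply Theorem \ref{thm:psy}, with
$T := \opn{Tel}(A; \bsym{b})$.
\end{proof}

\begin{cor}
Let $U$ be a quasi-compact open subset of $\opn{Spec} A$.
\begin{enumerate}
\item $U$ is a union of $d+1$ affine open subsets. So $\mrm{H}^k(U, \mcal{M}) = 0$
for every quasi-coherent sheaf $\mcal{M}$ and every $k > d$.
\item If $I$ is an injective $A$-module, then $I \to \Gamma(U, \tilde{I})$ is
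surjective, and $\mrm{H}^k(U, \tilde{I}) = 0$ for all $k > 0$.
\end{enumerate}
\end{cor}

\begin{proof}
The complement of $U$ is defined by a finitely generated ideal $\fa$. Let $\bsym{b}$
be as in the proof above. The sets $\opn{Spec} A[b_l^{-1}]$ cover $U$, which gives
(1). The augmented \v{C}ech complex of $\tilde{I}$ for this covering is
$\opn{K}^{\vee}_{\infty}(A; \bsym{b}) \ot_A I$. In the derived category it is
isomorphic to $\RG_{\fa}(I) \cong \Gamma_{\fa}(I)$. So it has no cohomology in
positive degrees, and this is (2).
\end{proof}

It remains to show that the number $d+1$ cannot be lowered.

\begin{thm} \label{thm:sharp}
Assume that $Z$ is not discrete. There is an ideal
$\fa = (a_0, \ldots, a_d) \subset A$ with the following properties.
\begin{enumerate}
\item $\mrm{H}^{d+1}(\RG_{\fa}(A)) \neq 0$, and
$\mrm{H}^{-d-1}(\LL_{\fa}(I)) \neq 0$ for some $A$-module $I$.
\item The cohomological dimensions of $\RG_{\fa}$ and $\LL_{\fa}$ equal $d+1$.
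\item No ideal with $d$ generators has the same radical as $\fa$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) In a chart of $X$ choose distinct points $q_1, q_2, \ldots$ of $Z$ that converge
to a further point $q_{\infty}$ of the chart. Choose smooth real functions $\phi_k$,
with $\phi_k = 1$ near $q_k$, whose supports are pairwise disjoint and lie in one
compact subset of the chart. Let $\xi_{k,1}, \ldots, \xi_{k,d}$ be the coordinates of
$x - q_k$. Take $0 < c_k \leq 2^{-k}$ so small that the functions $c_k \phi_k$ and
$c_k \phi_k \xi_{k,l}$ have $\mrm{C}^k$ norm at most $2^{-k}$. Then
\[ a_0 := \sum_k c_k^{k+1} \phi_k , \qquad
a_l := \sum_k c_k \phi_k \, \xi_{k,l} \quad (1 \leq l \leq d) \]
are smooth functions on $X$. Near $q_k$ we have $a_0 = c_k^{k+1}$ and
$a_l = c_k \xi_{k,l}$.

We claim that in $A$
\begin{equation} \label{eqn:monomial}
(a_0 \cdots a_d)^N \notin (a_0^{N+1}, \ldots, a_d^{N+1})
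\quad \text{for all } N \geq 0 .
\end{equation}
If not, there are $N$ and $g_l \in \Cinf(X)$ such that
$(a_0 \cdots a_d)^N - \sum_l g_l a_l^{N+1}$ is flat on $Z$. Look at the coefficient
of $\xi_{k,1}^N \cdots \xi_{k,d}^N$ in the Taylor series of this function at $q_k$.
The terms with $l \geq 1$ contribute nothing. Writing $\gamma_k$ for the same Taylor
coefficient of $g_0$, we get
\[ c_k^{(k+1) N + d N} = \gamma_k \, c_k^{(k+1)(N+1)} . \]
So $\gamma_k = c_k^{dN - k - 1}$, which tends to infinity. But
$\gamma_k = (N!)^{-d} \, \partial_1^N \cdots \partial_d^N g_0(q_k)$ is bounded,
because $q_k \to q_{\infty}$. This proves (\ref{eqn:monomial}).

By (\ref{eqn:monomial}) the class of $1 \in A / \fa$ survives in the direct limit
(\ref{eqn:top}). Theorems \ref{thm:wpr} and \ref{thm:psy} now show that
$\mrm{H}^{d+1}(\RG_{\fa}(A)) \neq 0$. With $T$ as in Theorem \ref{thm:mgm}, this
module is $\mrm{H}^{d+1}(T)$. Embed it in an injective module $I$. Then
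\[ \mrm{H}^{-d-1}(\LL_{\fa}(I)) \cong \opn{Hom}_A(\mrm{H}^{d+1}(T), I) \neq 0 . \]

\medskip \noindent
(2) We have $\fa \neq A$. So the modules $\mrm{H}^0(\RG_{\fa}(A / \fa)) = A / \fa$
and $\mrm{H}^0(\LL_{\fa}(A)) = \Lambda_{\fa}(A)$ are nonzero. Combine this with (1)
and Theorem \ref{thm:mgm}(3).

\medskip \noindent
(3) A sequence of length $d$ with the same radical as $\fa$ would be weakly
proregular by Theorem \ref{thm:wpr}. By Theorem \ref{thm:psy}(1) the complex
$\RG_{\fa}(A)$ would then have no cohomology above degree $d$.
\end{proof}

\begin{rem}
Theorems \ref{thm:wpr} and \ref{thm:mgm} hold also for every localization of $A$,
because localization is exact and every finite sequence in a localization comes from
$A$, up to multiplying its terms by units. This covers the ring of germs of smooth
functions at a point. The bound $d+1$ is sharp for that ring as well, since the proof
of (\ref{eqn:monomial}) uses only the germs at $q_{\infty}$.
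\end{rem}

\begin{rem} \label{rem:history}
We end with some connections to earlier work. Joris \cite{Jo} proved that a real
function is smooth if its square and its cube are smooth. This yields the case of
Theorem \ref{thm:wpr} with $Z = X$, $k = -1$ and two real functions $a, b$. Indeed,
suppose $u a^c = v b^c$ with $c \geq 3$. Let $w$ equal $u a^{c-1} / b$ where
$b \neq 0$, equal $v b^{c-1} / a$ where $a \neq 0$, and equal $0$ elsewhere. Then
$w^2$ and $w^3$ are polynomials in $a, b, u, v$, so $w$ is smooth. Theorem
\ref{thm:wpr} extends this consequence of Joris's theorem to all Koszul degrees and
to any number of functions.

Lemma \ref{lem:tube} is a variant of the bounds for volumes of tubes around real
algebraic varieties in \cite{Wo}. Formula (\ref{eqn:monomial}) is the usual monomial
test for the nonvanishing of top local cohomology. The example resembles Rao's
example \cite{Ra} for bounded holomorphic functions, which also exploits functions
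that come very close to having common zeros. Near the points $q_k$ the tiny constants
$c_k^k$ behave like one more coordinate, and this accounts for the difference between
$d$ and $d+1$.
\end{rem}

\begin{thebibliography}{ABN}

\bibitem[ABN]{ABN} F. Acquistapace, F. Broglia and A. Nicoara,
A Nullstellensatz for \L ojasiewicz ideals,
Rev. Mat. Iberoam. {\bf 30} (2014), 1479--1487.

\bibitem[AJL]{AJL} L. Alonso, A. Jerem\'{\i}as and J. Lipman,
Local homology and cohomology on schemes,
Ann. Sci. \'Ecole Norm. Sup. {\bf 30} (1997), 1--39, and its Correction.

\bibitem[An1]{An1} M. Andersson,
Residue currents and ideals of holomorphic functions,
Bull. Sci. Math. {\bf 128} (2004), 481--512.

\bibitem[An2]{An2} M. Andersson,
The flatness of the $\mathcal{O}$-module of smooth functions and integral
representation, arXiv:1905.04927.

\bibitem[BIM]{BIM} B. Bhatt, S. B. Iyengar and L. Ma,
Regular rings and perfect(oid) algebras,
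Comm. Algebra {\bf 47} (2019), 2367--2383.

\bibitem[BS]{BS} J. Brian\c{c}on and H. Skoda,
Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un
point de $\mathbb{C}^n$,
C. R. Acad. Sci. Paris S\'er. A {\bf 278} (1974), 949--951.

\bibitem[Dy]{Dy} E. M. Dyn'kin,
Pseudoanalytic extension of smooth functions. The uniform scale,
Amer. Math. Soc. Transl. (2) {\bf 115} (1980), 33--58.

\bibitem[GM]{GM} J. P. C. Greenlees and J. P. May,
Derived functors of $I$-adic completion and local homology,
J. Algebra {\bf 149} (1992), 438--453.

\bibitem[Ha]{Ha} K. Hayashi,
Regular rings and perfectoid towers, arXiv:2605.27337.

\bibitem[He]{He} R. Heitmann,
Generating non-Noetherian modules efficiently,
Michigan Math. J. {\bf 31} (1984), 167--180.

\bibitem[Ho1]{Ho1} L. H\"ormander,
$L^2$ estimates and existence theorems for the $\bar{\partial}$ operator,
Acta Math. {\bf 113} (1965), 89--152.

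\bibitem[Ho2]{Ho2} L. H\"ormander,
Generators for some rings of analytic functions,
Bull. Amer. Math. Soc. {\bf 73} (1967), 943--949.

\bibitem[Jo]{Jo} H. Joris,
Une $C^{\infty}$-application non-immersive qui poss\`ede la propri\'et\'e universelle
des immersions, Arch. Math. {\bf 39} (1982), 269--277.

\bibitem[Mal]{Mal} B. Malgrange,
``Ideals of Differentiable Functions'', Oxford University Press, 1966.

\bibitem[Mat]{Mat} J. N. Mather,
On Nirenberg's proof of Malgrange's preparation theorem,
in Lecture Notes in Math. {\bf 192}, Springer, 1971, 116--120.

\bibitem[NRS]{NRS} D. N. Nenning, A. Rainer and G. Schindl,
Nonlinear conditions for ultradifferentiability, arXiv:2102.03871.

\bibitem[PSY]{PSY} M. Porta, L. Shaul and A. Yekutieli,
On the homology of completion and torsion,
Algebr. Represent. Theory {\bf 17} (2014), 31--67.

\bibitem[Ra]{Ra} K. V. Rajeswara Rao,
On a generalized corona problem,
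J. Analyse Math. {\bf 18} (1967), 277--278.

\bibitem[Sc]{Sc} P. Schenzel,
Proregular sequences, local cohomology, and completion,
Math. Scand. {\bf 92} (2003), 161--180.

\bibitem[Ta]{Ta} G. Taroyan,
De Rham theory in derived differential geometry, arXiv:2505.03978.

\bibitem[Th]{Th} V. Thilliez,
Functions with ultradifferentiable powers,
Results Math. {\bf 75} (2020).

\bibitem[To]{To} J.-C. Tougeron,
``Id\'eaux de Fonctions Diff\'erentiables'', Springer, 1972.

\bibitem[Wo]{Wo} R. Wongkew,
Volumes of tubular neighbourhoods of real algebraic varieties,
Pacific J. Math. {\bf 159} (1993), 177--184.

\bibitem[Ye]{Ye} A. Yekutieli,
Weak proregularity, derived completion, adic flatness, and prisms,
J. Algebra {\bf 583} (2021), 126--152.

\end{thebibliography}

\end{document}
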